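\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hilb}{\boldsymbol{H}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\vth}{\vartheta}

\begin{document}
\title{Kronecker's series and the elliptic stable envelope for the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
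We give a short proof of Smirnov's formula for the elliptic stable envelope of the Hilbert scheme of points in the plane. Kronecker's series turns the sum over trees into a lattice average of a single product. Each term of the average is locally a multiple of the class of a smooth subvariety, and the axioms of the stable envelope follow directly.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Stable envelopes were introduced by Maulik and Okounkov \cite{MO} and lifted to elliptic cohomology by Aganagic and Okounkov \cite{AO}. They are defined by axioms, and finding formulas for them is a separate problem. For the Hilbert scheme of points in $\C^2$ it was solved by Smirnov \cite{Sm}: the envelope of a fixed point $\lambda$ is a symmetrized sum of theta functions, indexed by certain spanning trees of the Young diagram of $\lambda$.

\subsection{}
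The proof in \cite{Sm} goes through the abelianization theorem of \cite{AO}, which extends Shenfeld's work in cohomology \cite{Sh}. Each tree is realized as a fixed point of an auxiliary torus on a hypertoric variety. The hypertoric envelopes of these points are computed for two chambers and related by the triangle lemma. The hardest step is a theta function identity, which says that their sum inverts one of the abelianization maps. Dinkins \cite{Di} extended the formula to affine type $A$ by the same method, and Botta's shuffle formula \cite{Bo1} takes it as an input. We know of no proof by another method.

\subsection{}
Here we prove the formula (Theorem \ref{main}) by checking the axioms. There are two steps.

First, we expand the factor attached to each edge of a tree in Kronecker's series. The sum over trees then factorizes term by term, and the trees disappear (Proposition \ref{series}).

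Second, the poles of each term through a given point single out a linear subspace $N$ of the ADHM data, and its zeros single out a linear subspace $K$ of the target of the moment map $\mu$. Equivariance gives $N\subset\mu^{-1}(K)$. On the stable locus this is an embedding of smooth varieties, and the term is a holomorphic multiple of its class (Propositions \ref{class} and \ref{local}). Regularity, support and normalization are all read off from this description.

The abelianization theorem, hypertoric envelopes, the triangle lemma and the theta function identity are not needed, and no result of \cite{Sm} is assumed. About stable envelopes we use only their existence, which the statement presupposes and which has a proof involving no formulas \cite{Ok}.

\subsection{}
Several ingredients have precedents. Our partial fraction identity is the trigonometric version of the one with which Smirnov sums over trees in cohomology \cite[Section 10]{Sm}, and the count of vanishing factors in Proposition \ref{class} adapts a count from \cite[Section 8]{Sm}. Products of Kronecker functions over trees are studied in \cite{FRV,LV}. Averaging over powers of $q$ is a classical device, used in several variables in \cite{BL}. The flag bundle and the variety $\mu^{-1}(K)$ are variants of spaces from \cite{Sh} and \cite[Section 4.3]{AO}, and pushing forward from an attracting subspace underlies the Hall algebra descriptions of envelopes in \cite{Bo2,COZZ}. Proposition \ref{rigid} is the uniqueness argument of \cite[Section 3.5]{AO}.

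\subsection{}
Sections \ref{ellsec} and \ref{hilbsec} collect standard material, and Section \ref{formsec} states the theorem. The two steps above occupy Sections \ref{treesec} and \ref{flagsec}. Section \ref{proofsec} concludes the proof.

\section{Facts about elliptic cohomology}\label{ellsec}

\subsection{}
Fix $0<|q|<1$, put $E=\C^\times/q^{\Z}$, and let
$$
\vth(u)=(u^{1/2}-u^{-1/2})\prod_{i\ge1}(1-q^iu)(1-q^i/u),\qquad
\phi(u,z)=\frac{\vth(uz)}{\vth(u)\vth(z)} .
$$
Square roots are fixed by taking the logarithms of all variables as coordinates. For a virtual representation $U=\sum m_w w$ of a torus put
$$
\vth(U)=\prod\vth(w)^{m_w},\qquad Q(U)=\sum m_w(\ln w)^2 .
$$
Since $\vth(q^ku)=(-1)^kq^{-k^2/2}u^{-k}\vth(u)$, the factors of automorphy of $\vth(U)$ depend only on the quadratic form $Q(U)$. We specify line bundles on powers of $E$ by such forms. For instance, the form of $\phi(u,z)$ is $2\ln u\ln z$.

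\subsection{}
Let $\bT$ be a torus and $M$ a smooth quasiprojective $\bT$-variety. Elliptic cohomology classes on $M$ are sections of line bundles on the scheme $\Ell_\bT(M)$, which is finite over $\cE_\bT=\Ell_\bT(pt)\cong E^{\dim\bT}$. We use the analytic topology. A section is \emph{supported} on a closed invariant subset if its restriction to the complement is zero. A vector bundle $U$ on $M$ has an Euler class $\vth(U)$, the product of $\vth$ over its Chern roots. It is a section of a line bundle $\Theta(U)$, and $\Theta$ extends multiplicatively to virtual bundles. We use two standard facts, see \cite[Section 2]{AO} and \cite{Ga}.

\medskip\noindent
\textbf{Thom isomorphism.} Let $i:W\to M$ be a closed equivariant embedding of smooth varieties with normal bundle $N_i$. The sections supported on $W$ are locally those of the form $i_*g$, and $i^*i_*g=\vth(N_i)\,g$. If $N_i$ is the restriction of a virtual bundle $U$ on $M$, then $[W]=i_*1$ is a section of $\Theta(U)$.

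\medskip\noindent
\textbf{Localization.} If $M$ has no odd cohomology and $M^\bT$ is finite, then local sections on $\Ell_\bT(M)$ are determined by their restrictions to the fixed points. Let $\pi:M\to M'$ be a smooth proper map of two such varieties, with relative tangent bundle $T_\pi$. Then $\pi_*$ takes a section $s$ of $\pi^*\cL\otimes\Theta(T_\pi)$ supported on $Z$ to a section of $\cL$ supported on $\pi(Z)$, and at a fixed point $p'$
\begin{equation}\label{loc}
(\pi_*s)|_{p'}=\sum_{p\in M^\bT,\ \pi(p)=p'}\frac{s|_p}{\vth(T_\pi|_p)} .
\end{equation}

\section{Hilbert scheme and its stable envelope}\label{hilbsec}

\subsection{}
We recall the ADHM description \cite{Na}. Let $\bT=(\C^\times)^2$ have coordinates $t_1=a\hbar^{1/2}$, $t_2=a^{-1}\hbar^{1/2}$, and let $\bA=\{\hbar=1\}$, with coordinate $a$. For $V=\C^n$ and $\fg=\mathrm{End}(V)$ consider the $\bT\times GL(V)$-modules and the equivariant map
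$$
R=t_1\fg\oplus t_2\fg\oplus V\oplus\hbar V^*,\qquad P=\hbar\fg,
$$
$$
\mu:R\to P,\qquad \mu(X,Y,I,J)=[X,Y]+IJ .
$$
For a subset $U\subset R$ let $U^\circ$ be its part where $\C\langle X,Y\rangle I=V$. The group $GL(V)$ acts freely on $R^\circ$ with smooth quasiprojective quotient, and the moment map $\mu$ is a submersion on $R^\circ$. The Hilbert scheme of $n$ points in $\C^2$ is
$$
\hilb=\mu^{-1}(0)^\circ/GL(V).
$$
It has no odd cohomology, and the joint spectrum of $(X,Y)$ defines a proper map $\hilb\to S^n\C^2$.

Let $S\subset GL(V)$ be the diagonal torus. Its coordinates $x_1,\dots,x_n$ serve as Chern roots of the tautological bundle $V$. The tangent bundle and the polarization are
$$
T\hilb=R-\fg-P=T^{1/2}+\hbar\,(T^{1/2})^*,\qquad T^{1/2}=V+t_1\fg-\fg .
$$

\subsection{}\label{edges}
The set $\hilb^\bA=\hilb^\bT$ consists of the partitions $\lambda$ of $n$. We view $\lambda$ as the set of boxes $b=(i,j)$ with $1\le j\le\lambda_i$, call $r=(1,1)$ the root, and put
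$$
c_b=i-j,\qquad h_b=i+j-2,\qquad \varphi_b=t_1^{1-j}t_2^{1-i}=a^{c_b}\hbar^{-h_b/2}.
$$
The numbers $c_b$ and $h_b$ are the content and the height of $b$. The \emph{monomial representative} of $\lambda$ has $J=0$, and the vectors $X^{j-1}Y^{i-1}I$ form the coordinate basis of $V$ for $(i,j)\in\lambda$ and vanish for $(i,j)\notin\lambda$. With the variables labeled by boxes, restriction to $\lambda$ is the substitution $x_b=\varphi_b$. No weight of $T_\lambda\hilb$ is trivial on $\bA$. We use the chamber $a\to0$ and write $T^-_\lambda$ for the repelling part of $T_\lambda\hilb$, formed by the weights with a negative power of $a$.

The coordinate lines of $R$ whose weights become trivial at $\lambda$ are the entry $I_r$, the entries of $X$ from $(i,j)$ to $(i,j+1)$, and the entries of $Y$ from $(i,j)$ to $(i+1,j)$. We call all of them, including $I_r$, the \emph{edges} of $\lambda$. They are exactly the nonzero coordinates of the monomial representative. The corresponding lines in $P$ are the entries from $(i,j)$ to $(i+1,j+1)$, and we call them the \emph{squares} of $\lambda$. Since $\fg|_\lambda$ has $n$ trivial weights and $T_\lambda\hilb$ has none,
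\begin{equation}\label{euler}
\#\{\text{edges}\}-\#\{\text{squares}\}=n .
\end{equation}

\subsection{}
Let $\Attr(\lambda)$ be the affine space of points that tend to $\lambda$ as $a\to0$. The ample line bundle $\det V$ has $\bA$-weight $c(\lambda)=\sum_{b\in\lambda}c_b$ at $\lambda$. Hence, by \cite[Section 3.2]{MO}, the closure of $\Attr(\lambda)$ lies in
$$
\hilb_{\le\lambda}=\Attr(\lambda)\cup\bigcup_{c(\nu)<c(\lambda)}\Attr(\nu).
$$
In particular $\hilb_{\le\lambda}$ is closed. It contains the full attracting set $\Attr^f(\lambda)$, the smallest closed union of attracting sets that contains $\lambda$.

Let $z$ be the K\"ahler parameter. Denote by $\cL_\lambda$ the line bundle on $\cE_\bT\times E\times S^nE$, with coordinates $(t,z,x)$, given by the form
\begin{equation}\label{form}
Q_\lambda=Q(T^{1/2})+2\ln z\sum_{i=1}^n\ln x_i+(\text{terms free of }x),\qquad Q_\lambda|_\lambda=Q(T^-_\lambda).
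\end{equation}
The second equation determines the terms free of $x$. This is the bundle in which the envelope of $\lambda$ lives in \cite{AO,Sm}: it is $\Theta(T^{1/2})$ times the universal line bundle, twisted from the base in the only way compatible with $(\star\star)$ below. Its pullbacks are denoted by the same symbol.

\begin{Theorem}[\cite{AO,Ok}]\label{exist}
There is a unique section $\Stab(\lambda)$ of $\cL_\lambda$ on $\Ell_\bT(\hilb)\times E$, holomorphic apart from poles over a divisor in the variables $(\hbar,z)$, such that

$(\star)$ $\Stab(\lambda)$ is supported on $\Attr^f(\lambda)$;

$(\star\star)$ $\Stab(\lambda)|_\lambda=\vth(T^-_\lambda)$.
\end{Theorem}

\subsection{}
We need uniqueness in a slightly stronger form. Let $\Omega$ be a small open ball in the variables $(\hbar,z)$. A section \emph{over} $\Omega$ is one defined for $(\hbar,z)\in\Omega$ and all $a$.

\begin{Proposition}\label{rigid}
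Let $s$ be a holomorphic section of $\cL_\lambda$ on $\Ell_\bT(\hilb)\times E$ over $\Omega$. If $s$ is supported on $\hilb_{\le\lambda}$ and $s|_\lambda=0$, then $s=0$.
\end{Proposition}

\begin{proof}
List the fixed points $\nu_1=\lambda,\nu_2,\dots$ of $\hilb_{\le\lambda}$ in order of weakly decreasing $c$. The sets $\hilb_k=\bigcup_{l\ge k}\Attr(\nu_l)$ are closed. Suppose that $s$ is supported on $\hilb_k$, and put $\nu=\nu_k$. Apply the Thom isomorphism to $\Attr(\nu)\subset\hilb\setminus\hilb_{k+1}$. It shows that $g=s|_\nu/\vth(T^-_\nu)$ is holomorphic, and that $s$ is supported on $\hilb_{k+1}$ if $g=0$. By induction it suffices to prove $g=0$, which for $k=1$ is assumed.

Put $D_\nu=Q(T^{1/2}|_\nu)-Q(T^-_\nu)$. This form is divisible by $\ln\hbar$, because at $\hbar=1$ both terms equal $\frac12Q(T_\nu\hilb)$. The form of $g$ is
$$
D_\nu-D_\lambda+2\ln z\,\big(\ln\det V|_\nu-\ln\det V|_\lambda\big).
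$$
So $g$ is single-valued in $a\in\C^\times$, and $g(qa)=C(\hbar)\,z^{c(\lambda)-c(\nu)}g(a)$ with $C(\hbar)$ independent of $a$ and $z$. For $k>1$ and generic $z$ the multiplier is not in $q^\Z$, and all Laurent coefficients of $g$ in $a$ vanish.
\end{proof}

\section{Smirnov's formula}\label{formsec}

\subsection{}
From now on $\lambda$ is fixed, and the basis $e_b$ of $V$ and the variables $x_b$ are labeled by its boxes. Put $\rho_b=c_b-\epsilon h_b$, where $\epsilon>0$ is sufficiently small, and
$$
\mathbf S_\lambda=
\frac{\prod\limits_{\rho_{b'}>\rho_b+1}\vth(t_1x_b/x_{b'})\prod\limits_{\rho_{b'}<\rho_b+1}\vth(t_2x_{b'}/x_b)\prod\limits_{\rho_b\le0}\vth(x_b)\prod\limits_{\rho_b>0}\vth(\hbar/x_b)}
{\prod\limits_{\rho_b<\rho_{b'}}\vth(x_b/x_{b'})\,\vth(\hbar x_b/x_{b'})} .
$$
Let $d_c$ be the number of boxes of content $c$. For a box $b$ of content $c$ put
$$
\beta(b)=d_{c+1}-d_c+\delta_{c\ge0},\qquad z_b=z\hbar^{\beta(b)},\qquad y_b=x_b/\varphi_b,
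$$
where $\delta$ is $1$ if its condition holds and $0$ otherwise. The boundary of the diagram rotated by $45^\circ$ has height $|c|+2d_c$ over $c$. Thus $\beta(b)$ is $1$ if the boundary rises on $[c,c+1]$ and $0$ if it falls, which is the definition used in \cite{Sm}.

\subsection{}
Join all pairs of adjacent boxes of $\lambda$. For each box $(i,j)$ with $i>1$ and $(i,j+1)\in\lambda$, delete one of the two segments joining it to $(i-1,j)$ and to $(i,j+1)$. Let $\Upsilon_\lambda$ be the set of resulting graphs.

Equivalently, we choose a \emph{parent} $\hat b$ independently for each box $b\ne r$ and keep the segments $\{\hat b,b\}$. The choices are
\begin{equation}\label{parent}
b=(i,j):\qquad \hat b=
\begin{cases}
(1,j-1), & i=1,\\
(i-1,j), & i>1,\ (i,j+1)\notin\lambda,\\
(i-1,j)\ \text{ or }\ (i,j+1), & i>1,\ (i,j+1)\in\lambda .
\end{cases}
\end{equation}
Passing repeatedly to the parent leads to $r$, so each $\tr\in\Upsilon_\lambda$ is a spanning tree rooted at $r$. Let $[b,\tr]$ consist of $b$ and its descendants, and let $\kappa_\tr$ be the number of boxes lower than their parents. With $y_{\hat r}=1$, the weight of the tree is
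$$
\mathbf W_\tr=(-1)^{\kappa_\tr}\prod_{b\in\lambda}\phi\Big(\frac{y_b}{y_{\hat b}},\prod_{b'\in[b,\tr]}z_{b'}\Big).
$$
In \cite{Sm} the second argument of $\phi$ is written as $z^{\mathsf w_e}\hbar^{\mathsf v_e}$ for $e=(\hat b\to b)$, and as $z^n\hbar^{\mathsf v_r}$ for the root.

\subsection{}
If a partition $\nu$ has a square, a denominator $\vth(\hbar x_b/x_{b'})$ can vanish when the weights of $\nu$ are substituted. Such poles need not cancel after symmetrization, as $\lambda=(2)$ shows. Restriction therefore has to be understood as a limit. For a meromorphic function $f(t,z,x)$ and a bijection $\sigma:\lambda\to\nu$ we write
\begin{equation}\label{limit}
f|_\sigma=\lim_{\tau\to0}f\big|_{x_b=\varphi_{\sigma(b)}e^{\tau v_b}}
\end{equation}
if, for generic $(t,z)$, the limit exists for every vector $v$ with distinct entries and does not depend on $v$. At a point where $f$ is holomorphic this is plain substitution. For symmetric $f$ we write $f|_\nu$.

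\begin{Theorem}[{\cite[Theorem 4]{Sm}}]\label{main}
Let $\Sym$ be the sum over all permutations of the variables $x_b$. Then
$$
\boxed{\ \mathbf F_\lambda=\Sym\Big(\mathbf S_\lambda\sum_{\tr\in\Upsilon_\lambda}\mathbf W_\tr\Big)\ }
$$
is the off-shell elliptic stable envelope of $\lambda$. That is, $\mathbf F_\lambda$ is a meromorphic section of $\cL_\lambda$, and for every partition $\nu$ of $n$ the restriction $\mathbf F_\lambda|_\nu$ exists and equals $\Stab(\lambda)|_\nu$.
\end{Theorem}

\section{Summation over trees}\label{treesec}

\subsection{}
Grade the weights of $\bT\times S$ by
$$
\deg t_1=1+\epsilon,\qquad\deg t_2=-1+\epsilon,\qquad\deg x_b=\rho_b=\deg\varphi_b .
$$
Subscripts such as $R_{\le0}$ refer to this grading. If $w$ is a weight of $R$, $\fg$ or $P$ and $w|_\lambda=t_1^kt_2^l$, then $\deg w=(k-l)+\epsilon(k+l)$. For small $\epsilon$ this has three consequences.

First, $\deg w=0$ exactly when $w|_\lambda=1$. So $R_0$ is spanned by the edges of $\lambda$, and $P_0$ by its squares. Second, $\deg w$ has the sign of the exponent $k-l$ of $a$ whenever this is nonzero. So
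\begin{equation}\label{rep}
(R_{<0}-\fg_{<0}-P_{<0})|_\lambda=T^-_\lambda .
\end{equation}
Third, no degree lies strictly between $0$ and $2\epsilon$. The inequalities defining $\mathbf S_\lambda$ say that $\deg w<\epsilon$ for the entries of $X$ and $Y$, that $\deg w\le0$ for those of $I$, and that $\deg w<2\epsilon$ for those of $J$ and $P$. So
\begin{equation}\label{S}
\mathbf S_\lambda=\frac{\vth(R_{\le0})}{\vth(\fg_{<0})\,\vth(P_{\le0})} .
\end{equation}

\begin{Proposition}\label{bundle}
Each product $\mathbf S_\lambda\mathbf W_\tr$ has the quadratic form $Q_\lambda$.
\end{Proposition}

\begin{proof}
The form of $\mathbf W_\tr$ telescopes:
$$
2\sum_b(\ln y_b-\ln y_{\hat b})\sum_{b'\in[b,\tr]}\ln z_{b'}=2\sum_b\ln y_b\,\big(\ln z+\beta(b)\ln\hbar\big).
$$
It vanishes at $\lambda$, so (\ref{rep}) and (\ref{S}) give the second condition in (\ref{form}).

Up to trivial weights, the arguments of $\mathbf S_\lambda$ are obtained from $T^{1/2}$ by replacing $w$ with $\hbar/w$ for each term $w$ of
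$$
\sum_{\rho_{b'}<\rho_b+1}t_1\frac{x_b}{x_{b'}}+\sum_{\rho_b>0}x_b-\sum_{\rho_{b'}<\rho_b}\frac{x_b}{x_{b'}} .
$$
Up to terms free of $x$, the form of $\mathbf S_\lambda$ is therefore $Q(T^{1/2})-2\ln\hbar\sum_b m_b\ln x_b$, where
$$
m_b=\#\{b':\rho_b<\rho_{b'}<\rho_b+1\}-\#\{b':\rho_b-1<\rho_{b'}<\rho_b\}+\delta_{\rho_b>0}.
$$
Let $b$ be the $k$-th lowest box of content $c$. The first set consists of the $k-1$ lower boxes of content $c$ and the $d_{c+1}-k+\delta_{c\ge0}$ higher boxes of content $c+1$. The second consists of the $d_c-k$ higher boxes of content $c$ and the $k-1+\delta_{c>0}$ lower boxes of content $c-1$. Since $\rho_b>0$ means $c>0$, we get $m_b=\beta(b)$. This gives the first condition in (\ref{form}).
\end{proof}

\subsection{}
Kronecker's series, a special case of Ramanujan's ${}_1\psi_1$ sum \cite[(17.8.2)]{DLMF}, reads
\begin{equation}\label{kron}
\phi(u,z)=\frac1{\vth'(1)}\sum_{m\in\Z}\frac{z^m}{q^mu-1},\qquad |q|<|z|<1 .
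\end{equation}
It converges absolutely and locally uniformly for $u\notin q^\Z$. It applies to every factor of every $\mathbf W_\tr$ in the region
\begin{equation}\label{region}
|q|^{1/n}<|z|<1,\qquad |q|^{1/n}<|z\hbar|<1 .
\end{equation}
For $k\in\Z^\lambda$ write $q^kx=(q^{k_b}x_b)_{b\in\lambda}$ and $\mathbf z^k=\prod_bz_b^{k_b}$.

\begin{Proposition}\label{series}
In the region (\ref{region}),
\begin{equation}\label{avg}
\sum_{\tr\in\Upsilon_\lambda}\mathbf W_\tr=\frac1{\vth'(1)^n}\sum_{k\in\Z^\lambda}\mathbf z^k\,\Psi(q^kx),
\qquad
\Psi(x)=\frac{\prod_{w\in P_0}(w-1)}{\prod_{w\in R_0}(w-1)},
\end{equation}
where the products run over weights. The convergence is absolute and locally uniform away from the divisor $\vth(R_0)=0$.
\end{Proposition}

\begin{proof}
Expand the factor of $\mathbf W_\tr$ attached to $b$ by (\ref{kron}), with summation index $k_b-k_{\hat b}$, where $k_{\hat r}=0$. As $\tr$ is a tree, this is an invertible change of variables in $\Z^\lambda$. The powers of the $z_b$ telescope, and we obtain
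$$
\mathbf W_\tr=\frac1{\vth'(1)^n}\sum_k\mathbf z^k\,\Psi_\tr(q^kx),\qquad
\Psi_\tr(x)=(-1)^{\kappa_\tr}\prod_b\frac1{y_b/y_{\hat b}-1}.
$$
The choices in (\ref{parent}) are independent, so $\sum_\tr\Psi_\tr$ is a product over boxes. The root, and each box with one possible parent, contributes $1/(w-1)$ for the weight $w=y_b/y_{\hat b}$ of an edge. For a box $(i,j)$ with two possible parents, the two edges have weights $u=y_{(i,j)}/y_{(i-1,j)}$ and $v=y_{(i,j+1)}/y_{(i,j)}$, and the contribution is
$$
\frac1{u-1}-\frac1{v^{-1}-1}=\frac{uv-1}{(u-1)(v-1)} .
$$
Here $uv$ is the weight of the square from $(i-1,j)$ to $(i,j+1)$. Every edge and every square occurs once, so $\sum_\tr\Psi_\tr=\Psi$.
\end{proof}

\section{Classes on the flag bundle}\label{flagsec}

\subsection{}
The numbers $\rho_b$ are distinct, so $\fg_{\ge0}$ is the Lie algebra of a Borel subgroup $B\supset S$. Consider
$$
\pi:\Fl=\mu^{-1}(0)^\circ/B\longrightarrow\hilb,\qquad Z=\big(R_{\ge0}\cap\mu^{-1}(0)\big)^\circ/B\subset\Fl .
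$$
The variety $\Fl$ is the bundle of complete flags in $V$. It has no odd cohomology, and $T_\pi$ has the weights of $\fg_{<0}$. The line bundles $x_b$ give a map $\Ell_\bT(\Fl)\to\cE_\bT\times E^n$.

The fixed points of $\Fl$ correspond to bijections $\sigma:\lambda\to\nu$, where $\nu$ is a partition of $n$. The point $\sigma$ is represented by the monomial representative $p_\sigma\in R$ of $\nu$ in which $e_b$ is the vector of the box $\sigma(b)$. At this point $x_b=\varphi_{\sigma(b)}$.

\begin{Proposition}\label{support}
We have $\pi(Z)\subset\hilb_{\le\lambda}$, and the only fixed point of $Z$ over $\lambda$ is $\sigma=\mathrm{id}$.
\end{Proposition}

\begin{proof}
Let $V_{\ge u}$ be spanned by the $e_b$ with $\rho_b\ge u$. At a point of $R_{\ge0}$,
$$
I\in V_{\ge0},\qquad XV_{\ge u}\subset V_{\ge u-1-\epsilon},\qquad YV_{\ge u}\subset V_{\ge u+1-\epsilon}.
$$
Thus $Y$ is nilpotent and $X^{j-1}Y^{i-1}I\in V_{\ge\rho_{(i,j)}}$. If $p_\sigma\in R_{\ge0}$, the last inclusion says that $\rho_b\ge\rho_{\sigma(b)}$ for all $b$. For $\nu=\lambda$ this forces $\sigma=\mathrm{id}$. In general it gives $c_b\ge c_{\sigma(b)}$. A partition is determined by the multiset of its contents, so either $\nu=\lambda$ or $c(\nu)<c(\lambda)$.

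Now take any point of $\pi(Z)$. Since $Y$ is nilpotent, the joint spectrum of $(aX,a^{-1}Y)$ tends to zero with $a$. By properness the point has a limit $\nu\in\hilb$, which lies in the closed invariant set $\pi(Z)$. The nonempty projective $\bT$-variety $Z\cap\pi^{-1}(\nu)$ has a fixed point, so $\nu=\lambda$ or $c(\nu)<c(\lambda)$.
\end{proof}

\subsection{}
\begin{Definition}
A pair of coordinate subspaces $(N,K)$ is \emph{admissible} if
$$
R_{>0}\subset N\subset R_{\ge0},\qquad P_{>0}\subset K\subset P_{\ge0},\qquad\mu(N)\subset K .
$$
For such a pair we put $\mathbf E_{N,K}=\vth(R/N)/\vth(P/K)$.
\end{Definition}

The unipotent radical of $B$ raises degrees, so $N$ and $K$ are $\bT\times B$-submodules. In particular $R/N$ and $P/K$ define vector bundles on $R^\circ/B$.

\begin{Proposition}\label{class}
For each admissible pair there is a holomorphic section $\alpha_{N,K}$ of $\Theta(R/N-P/K)$ on $\Ell_\bT(\Fl)$, supported on $Z$, such that
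$$
\alpha_{N,K}|_\sigma=\mathbf E_{N,K}|_\sigma
$$
for all $\sigma$. In particular the limit on the right exists. Both sides vanish if $p_\sigma\notin N$.
\end{Proposition}

\begin{proof}
Since $\mu$ is a submersion on $R^\circ$, the variety $M=\mu^{-1}(K)^\circ/B$ is smooth, with normal bundle $P/K$ in $R^\circ/B$. It contains both $\Fl$ and the smooth closed subvariety $W=N^\circ/B$. The normal bundle of $W$ in $M$ is the kernel of the surjection $d\mu:R/N\to P/K$. Define $\alpha_{N,K}$ as the restriction of $[W]$ from $M$ to $\Fl$. It is supported on $W\cap\Fl\subset Z$.

Fix $\sigma:\lambda\to\nu$. By Section \ref{edges}, the weights of $R$ and $P$ that are trivial at $\sigma$ are the edges and the squares of $\nu$. Call an edge \emph{bad} if it is not in $N$, and a square \emph{bad} if it is not in $K$. Then $p_\sigma\in N$ exactly when there are no bad edges.

The two ends of a square have the same content $c$. They are joined by two paths of two edges each: the right path through a box of content $c+1$, and the left path through a box of content $c-1$. For either path, $\mu$ takes the sum of the two coordinate vectors to the coordinate vector of the square, up to sign. As $\mu(N)\subset K$, \emph{a bad square has a bad edge on each of its paths}.

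If $p_\sigma\in N$, nothing is bad. Then $\mathbf E_{N,K}$ is holomorphic at $\sigma$, and its value is the Euler class of the normal space to $W$ in $M$, which is $\alpha_{N,K}|_\sigma$.

If $p_\sigma\notin N$, then $\alpha_{N,K}|_\sigma=0$. We claim that there are more bad edges than bad squares. This is clear if no square is bad. Otherwise choose a bad edge on the right path of each bad square. These edges are distinct, because right paths of different squares share no edge. A bad square of least content has one more bad edge, on its left path, which proves the claim. Along the curve in (\ref{limit}), each bad edge gives a zero of the numerator of $\mathbf E_{N,K}$ at $\tau=0$. Each bad square gives a zero of the denominator, which is simple since the $v_b$ are distinct. No other factor vanishes for generic $t$, so $\mathbf E_{N,K}|_\sigma=0$.
\end{proof}

\subsection{}
By (\ref{S}) we have $\mathbf F_\lambda=\Sym\big(\mathbf G/\vth(\fg_{<0})\big)$, where
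$$
\mathbf G=\frac{\vth(R_{\le0})}{\vth(P_{\le0})}\sum_{\tr\in\Upsilon_\lambda}\mathbf W_\tr .
$$

\begin{Proposition}\label{local}
Near any point $(t^0,z^0,x^0)$ of the region (\ref{region}) we can write
\begin{equation}\label{dec}
\mathbf G=\sum_{(N,K)\ \mathrm{admissible}}f_{N,K}\,\mathbf E_{N,K}
\end{equation}
with holomorphic coefficients $f_{N,K}$. Moreover, in this region
$$
\mathbf G|_{\mathrm{id}}=\vth(R_{<0}-P_{<0})|_\lambda .
$$
\end{Proposition}

\begin{proof}
For $k\in\Z^\lambda$ let $R_0^k\subset R_0$ and $P_0^k\subset P_0$ be the subspaces fixed by the element $(t^0,q^kx^0)$ of $\bT\times S$. Put
$$
N_k=R_{>0}\oplus R_0^k,\qquad K_k=P_{>0}\oplus P_0^k .
$$
The map $\mu$ is quadratic and equivariant, so $\mu(N_k)\subset P_{>0}+\mu(R_0^k)\subset K_k$. Thus $(N_k,K_k)$ is admissible. By (\ref{avg}),
$$
\mathbf G=\sum_kf_k\,\mathbf E_{N_k,K_k},\qquad
f_k=\frac{\mathbf z^k}{\vth'(1)^n}\,\frac{\vth(R_0^k)}{\vth(P_0^k)}\,\Psi(q^kx).
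$$
Choose a neighborhood of the given point on which each weight $w$ of $R_0$ or $P_0$ takes no value in $q^\Z$, except possibly $w(t^0,x^0)$. On this neighborhood the only factors of $\Psi(q^kx)$ that vanish are those indexed by the weights of $R_0^k$ and $P_0^k$. Up to units they are the factors of $\vth(R_0^k)$ and $\vth(P_0^k)$. So all $f_k$ are holomorphic on one and the same neighborhood.

Let $f_{N,K}$ be the sum of the $f_k$ with $(N_k,K_k)=(N,K)$. By Proposition \ref{series} it converges locally uniformly away from the divisor $\vth(R_0)\vth(P_0)=0$. By the maximum principle it does so on the whole neighborhood. This proves (\ref{dec}).

For the last claim take $x^0_b=\varphi_b(t^0)$, so that all $y_b=1$. Then $p_{\mathrm{id}}\in N_k$ means $R_0^k=R_0$. This says that $k_r=0$ and that $k$ agrees on adjacent boxes, that is, $k=0$. By Proposition \ref{class} only this term contributes to $\mathbf G|_{\mathrm{id}}$. Its pair is $(R_{\ge0},P_{\ge0})$, and $f_0|_{\mathrm{id}}=1$ by (\ref{euler}), since $\vth(w)/(w-1)\to\vth'(1)$ as $w\to1$.
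\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{}
The form $Q_\lambda$ is symmetric in $x$, so $\mathbf F_\lambda$ is a meromorphic section of $\cL_\lambda$ by Proposition \ref{bundle}. Likewise $\mathbf G$ is a meromorphic section of $\cL_\lambda\otimes\Theta(\fg_{<0})$ on $\cE_\bT\times E\times E^n$. Fix a small ball $\Omega$ in the region (\ref{region}) over which $\Stab(\lambda)$ is holomorphic.

Each decomposition (\ref{dec}) gives a local holomorphic section $\sum f_{N,K}\,\alpha_{N,K}$ of $\cL_\lambda\otimes\Theta(T_\pi)$ on $\Ell_\bT(\Fl)\times E$. By Proposition \ref{class} it is supported on $Z$, and its restriction to a fixed point $\sigma$ is $\mathbf G|_\sigma$. Local sections are determined by these restrictions, so they glue to a section $\tilde s$ over $\Omega$, supported on $Z$.

Put $s=\pi_*\tilde s$. This is a holomorphic section of $\cL_\lambda$ over $\Omega$, and it is supported on $\hilb_{\le\lambda}$ by Proposition \ref{support}. Formula (\ref{loc}) gives
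\begin{equation}\label{res}
s|_\nu=\sum_{\sigma:\lambda\to\nu}\frac{\mathbf G|_\sigma}{\vth(\fg_{<0})|_\sigma}=\mathbf F_\lambda|_\nu .
\end{equation}
For $\nu=\lambda$ only $\sigma=\mathrm{id}$ contributes, again by Proposition \ref{support}. By Proposition \ref{local} and (\ref{rep}),
$$
s|_\lambda=\vth(R_{<0}-P_{<0}-\fg_{<0})|_\lambda=\vth(T^-_\lambda).
$$
Proposition \ref{rigid}, applied to $s-\Stab(\lambda)$, shows that $s=\Stab(\lambda)$ over $\Omega$. By (\ref{res}) the theorem holds for $(\hbar,z)\in\Omega$.

\subsection{}
Finally, fix $\nu$ and $v$, and expand $\mathbf F_\lambda$ along the curve in (\ref{limit}) as a Laurent series in $\tau$. Its coefficients are meromorphic functions of $(\ln t_1,\ln t_2,\ln z)\in\C^3$. We have shown that over $\Omega$ the coefficients of negative powers vanish and the constant term is $\Stab(\lambda)|_\nu$. By analytic continuation the same holds everywhere. \qed

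\end{document}
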